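\documentclass[12pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\,{\rm d}}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Finitely forcible graphons with prescribed\\ metric spaces of typical vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graphon is finitely forcible if finitely many subgraph densities determine it. Glebov, Klimo\v sov\'a and Kr\'al' refuted a conjecture of Lov\'asz and Szegedy by finding a finitely forcible graphon whose space of typical vertices contains the Hilbert cube. We prove that the space of typical vertices of \emph{every} graphon is bi-Lipschitz equivalent to the space of typical vertices of a finitely forcible graphon. If the space is uncountable, then the distortion can be made arbitrarily close to one. We also show that the equivalence can be required neither to be an isometry nor to preserve the measure.
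\end{abstract}

\section{Introduction}

Graphons represent limits of dense graphs~\cite{book}. Those determined by the densities of finitely many graphs are called finitely forcible, and they are the possible unique solutions of extremal problems on subgraph densities. The basic examples are constant graphons~\cite{CGW} and step graphons~\cite{LSos}.

The rows of a graphon $W$ form a metric space $T(W)$ with the $L^1$-distance, called the space of typical vertices. A second distance on the rows gives a space $\overline T(W)$, which governs the weak regular partitions of $W$~\cite{LStop}. Lov\'asz and Szegedy~\cite[Conjectures 9 and 10]{LS} conjectured that if $W$ is finitely forcible, then $T(W)$ is compact and finite dimensional; they left the choice of the notion of dimension open. Glebov, Kr\'al' and Volec~\cite{GKV} disproved the first conjecture. Glebov, Klimo\v sov\'a and Kr\'al'~\cite{GKK} disproved the second by a finitely forcible graphon $W$ such that $T(W)$ and $\overline T(W)$ contain homeomorphic copies of $[0,1]^\NN$.

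Later, Cooper, Kaiser, Kr\'al' and Noel~\cite{CKKN} found a finitely forcible graphon whose weak regular partitions need almost the largest possible number of parts. Cooper, Kr\'al' and Martins~\cite{CKM} showed that every graphon is a subgraphon of a finitely forcible graphon, and Kr\'al', Lov\'asz, Noel and Sosnovec~\cite{KLNS} showed that the subgraphon can occupy all but an arbitrarily small fraction of the vertices. These constructions make $T(W)$ large, but they do not prescribe it: the space is disconnected and contains auxiliary parts unrelated to the given graphon. We prescribe the whole space together with its metric.

\begin{theorem}\label{thm:main}
For every graphon $W$ and every $\varepsilon>0$, there exist a finitely forcible graphon $W'$ and a bijection $h:T(W)\to T(W')$ such that
\[(1-\varepsilon)\|f-g\|_1\le\|h(f)-h(g)\|_1\le(c+\varepsilon)\|f-g\|_1\]
for all $f,g\in T(W)$, where $c=3$ if $T(W)$ is countably infinite and $c=1$ otherwise. The statement with $c=1$ also holds if $T(W)$ is replaced by any uncountable closed set of $[0,1]$-valued functions in $L^1([0,1])$.
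\end{theorem}

Thus no bi-Lipschitz invariant of $T(W)$, such as the Lebesgue, Hausdorff, Minkowski or Assouad dimension, distinguishes finitely forcible graphons from general ones. For example, $T(W')$ can be the Hilbert cube with the metric $\sum 2^{-i}|x_i-y_i|$ up to a factor $1\pm\varepsilon$, and $\overline T(W')$ is then homeomorphic to the Hilbert cube as well.

The space $T(W)$ carries a natural probability measure. Our second result shows that both the error $\varepsilon$ and a change of this measure are unavoidable in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] There is a graphon $W$ such that $T(W)$ is uncountable and is not isometric to $T(W')$ for any finitely forcible graphon $W'$.
\item[(ii)] There is a graphon $W$ such that no finitely forcible graphon $W'$ admits a measure preserving bi-Lipschitz bijection $T(W)\to T(W')$.
\end{enumerate}
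\end{theorem}

For graphons of finite rank, we can keep the measure and control both spaces.

\begin{theorem}\label{thm:rank}
For every graphon $W$ of finite rank and every $\varepsilon>0$, there exist a finitely forcible graphon $W'$ and a measure preserving bijection $T(W)\to T(W')$ that changes both the $L^1$-distance and the similarity distance by a factor between $1-\varepsilon$ and $1+\varepsilon$.
\end{theorem}

If $\mu$ is a probability measure on $\RR^k$ with compact support $X$ and mean zero, then Theorem~\ref{thm:rank} applies to the graphon $1/2+\delta\ip{x,y}$ on $(X,\mu)$ for small $\delta>0$. So $\overline T(W')$ can be bi-Lipschitz equivalent to any non-empty compact subset of $\RR^k$.

We now sketch the proof of Theorem~\ref{thm:main}. Since no point can be added to the space, the structure that forces the graphon has to be hidden in a perturbation with a small Lipschitz constant. We first bend the embedding of the space in $L^1$ so that a thin subset lies on a line, and we put almost all the measure on this subset. This gives a graphon with nearly the right metric and a large null space. On a sequence of small balls, we then store a program that verifies the moments of the graphon one inequality at a time. The balls may shrink arbitrarily fast, so a separate argument is needed to force that the program does not stop. The method builds on the decorated constraints of~\cite{GKV,GKK}. From~\cite{CKM} we take the ideas of encoding countably many densities in the digits of a real number and of using the density of $C_4$ to exclude further structure.

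\section{Definitions}

A \emph{kernel} is a bounded symmetric measurable function $W$ on $X\times X$, where $(X,\mu)$ is a standard probability space, possibly with atoms. A \emph{graphon} is a kernel with values in $[0,1]$. We also write $W$ for the operator $(Wf)(x)=\int W(x,y)f(y)\dif\mu(y)$. The \emph{rank} of $W$ is the rank of this operator, and the \emph{degree function} is $d=W1$. We write $f\otimes g$ for the function $f(x)g(y)$.

The density of a simple graph $H$ is $t(H,W)=\int\prod_{ij\in E(H)}W(x_i,x_j)$. Two kernels are \emph{weakly isomorphic} if all their densities agree. If $\pi:X'\to X$ is measure preserving, then $W^\pi(x,y)=W(\pi(x),\pi(y))$ is weakly isomorphic to $W$. In particular, all our graphons can be pulled back to $[0,1]$.

Let $\mu_W$ be the distribution of the row $W_x=W(x,\cdot)$ in $L^1(\mu)$. The space $T(W)$ is the support of $\mu_W$ with the $L^1$-distance. The space $\overline T(W)$ is its completion in the \emph{similarity distance} $\|W(f-g)\|_1$. By~\cite{BCL}, these spaces and the measure $\mu_W$ depend only on the weak isomorphism class of $W$.

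Suppose that $\mu_W$ is purely atomic, with atoms of masses $w_i$, $i\in I$. By symmetry, $W$ is constant almost everywhere between the vertex sets corresponding to any two atoms. So $W$ is given by a symmetric $I\times I$ matrix with distinct rows, and $T(W)$ is the closure of the set of rows in the compact cube $[0,1]^I$ with the distance $\sum w_i|x_i-y_i|$. This is the case whenever $T(W)$ is countable.

If $(X,\dist)$ is a complete separable metric space, then $\LL$ denotes the algebra of bounded Lipschitz functions on $X$, and $\|f\|_\LL$ is the sum of $\sup|f|$ and the Lipschitz constant of $f$. This algebra is dense in $L^2(\mu)$ for every Borel probability measure $\mu$. An \emph{$\varepsilon$-perturbation} is a symmetric function $K=\sum_i f_i\otimes g_i$ with $\sum_i\|f_i\|_\LL\|g_i\|_\LL\le\varepsilon$. It satisfies
\begin{equation}\label{eq:pert}
|K(x,y)|\le\varepsilon\quad\text{and}\quad|K(x,y)-K(x',y)|\le\varepsilon\dist(x,x').
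\end{equation}

\subsection{Finite forcibility}

A graphon $W$ is \emph{finitely forcible} if there are finitely many graphs such that every graphon with the same densities of these graphs is weakly isomorphic to $W$. A \emph{finitely forcible kernel} is defined in the same way, with all kernels as competitors.

A \emph{labelled kernel} is a kernel together with finitely many bounded measurable functions on $X$, called \emph{labels}. Take a simple graph $H$ with roots $1,\dots,k$, multiply $\prod_{ij\in E(H)}W(x_i,x_j)$ by a polynomial in the values of the labels at the points $x_i$, and integrate over the variables that are not roots. A linear combination of such functions of $x_1,\dots,x_k$ is a \emph{density expression}. A \emph{constraint} requires a density expression to vanish almost everywhere. We use the following result of Lov\'asz and Szegedy~\cite[Section 3.1]{LS}.

\begin{lemma}\label{lem:LS}
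For every constraint without labels, there is a constraint without labels and roots that is satisfied by the same kernels. Hence a kernel that is, up to weak isomorphism, the only solution of finitely many constraints without labels is finitely forcible.
\end{lemma}

A set of constraints \emph{forces} a labelled kernel $(W;g_1,\dots,g_m)$ if this labelled kernel is a solution and every solution is almost everywhere equal to $(W^\pi;g_1\circ\pi,\dots,g_m\circ\pi)$ for a measure preserving map $\pi$. The next lemma will supply the map $\pi$. The last step of its proof is known, see~\cite{CKM,DGHRR,KLNS}.

\begin{lemma}\label{lem:moments}
Let $W$ and $W'$ be kernels on $(X,\mu)$ and $(X',\mu')$ with $t(C_4,W)=t(C_4,W')$. Let $\psi_0=1,\psi_1,\dots$ be bounded functions spanning a dense subspace of $L^2(\mu)$, and let $\psi'_0=1,\psi'_1,\dots$ be bounded functions on $X'$. Suppose that, for all indices,
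\[\int\psi_i\psi_j\psi_k\psi_l=\int\psi'_i\psi'_j\psi'_k\psi'_l\quad\text{and}\quad\ip{W\psi_i,\psi_j}=\ip{W'\psi'_i,\psi'_j}.\]
Then $W'=W^\pi$ and $\psi'_i=\psi_i\circ\pi$ for a measure preserving map $\pi:X'\to X$. Moreover, if $\ip{f',\psi'_i}=\ip{f,\psi_i}$ for all $i$, then $\|f'\|_2\ge\|f\|_2$, with equality only if $f'=f\circ\pi$.
\end{lemma}

\begin{proof}
The map $\psi_i\mapsto\psi'_i$ extends to a linear isometry $J:L^2(\mu)\to L^2(\mu')$. For $f,g,h$ in the span of the $\psi_i$, we have $\|Jf\cdot Jg-Jh\|_2=\|fg-h\|_2$. Letting $h\to fg$ gives $J(fg)=Jf\cdot Jg$. Since $f$ and $Jf$ are bounded, this identity extends to all $g\in L^2(\mu)$. So the sequences $\Psi=(\psi_i)$ and $\Psi'=(\psi'_i)$ have the same joint moments, and therefore the same distribution on $\RR^\NN$. The $\psi_i$ generate the $\sigma$-algebra of $X$ up to null sets, so there is a Borel map $\Xi$ such that $\Xi\circ\Psi$ is the identity almost everywhere. The map $\pi=\Xi\circ\Psi'$ is measure preserving and $Jf=f\circ\pi$. The last assertion follows because $Jf$ is the orthogonal projection of $f'$ to the range of $J$.

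Let $(e_i)$ be an orthonormal basis of $L^2(\mu)$ with $We_i=\lambda_ie_i$. Then $\ip{W'Je_i,Je_i}=\lambda_i$. By Jensen's inequality, $\ip{W'^4Je_i,Je_i}\ge\lambda_i^4$, with equality only if $W'Je_i=\lambda_iJe_i$. The trace of $W'^4$ is $t(C_4,W')=\sum\lambda_i^4$. So equality holds for all $i$, and $W'$ vanishes on the orthogonal complement of the range of $J$. This means that $W'=W^\pi$.
\end{proof}

\section{The graphons}

In this section, we derive Theorems~\ref{thm:main} and~\ref{thm:rank} from the following theorem, which is proved in Sections~\ref{sec:constr} and~\ref{sec:proof}. The particular values $22$ and $41$ have no significance. A sequence of \emph{bumps} is a sequence of non-negative functions $\varphi_n\in\LL$ such that the sets $\{\varphi_n>0\}$ are disjoint and non-null.

\begin{theorem}\label{thm:forcible}
Let $X$ be a complete separable metric space with a Borel probability measure, and let $W$ be a kernel on $X$ with degree function $d\in\LL$. Let $\varphi_1,\varphi_2,\dots$ be bumps and $A=\bigcup\{\varphi_n>0\}$. Suppose that
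\begin{enumerate}
\item[(a)] almost everywhere on $A\times A$, the kernel $W$ equals a linear combination $R$ of the functions $f_i\otimes f_j$, where $f_1,\dots,f_r\in\LL$,
\item[(b)] the functions $W\varphi_n^{22}$ span a finite dimensional subspace of $L^2$, and
\item[(c)] the null space of $W$ in $L^2$ contains $r+41$ linearly independent polynomials in $d$.
\end{enumerate}
Then, for every $\varepsilon>0$, there is an $\varepsilon$-perturbation $K$ such that $W+K$ is a finitely forcible kernel.
\end{theorem}

Let $X$ be a complete separable metric space and let $\eta>0$ be small. An \emph{$\eta$-frame} on $X$ consists of
\begin{itemize}
\item a compact set $Y\subseteq X$ and a probability measure $\nu$ with support $C\subseteq Y$,
\item disjoint closed balls $A_1,A_2,\ldots\subseteq X\setminus C$ with centers $a_n\in Y$,
\item a countable dense subset $Q$ of $X\setminus C$ containing these centers, and
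\item a map $U:X\to L^1(\nu)$ and a function $\zeta\in\LL$,
\end{itemize}
with the following properties, where $A^*$ is the closure of $\bigcup A_n$.
\begin{enumerate}
\item[(F1)] On $Y$, the map $U$ is zero and $\zeta$ is non-negative and injective.
\item[(F2)] Each $U(x)$ has values in $[-\eta,1-6\eta]$, and $\zeta^2\le\eta$.
\item[(F3)] For $q\in Q$, $U(q)$ is a locally constant function on $C$ that vanishes on $C\cap A^*$.
\end{enumerate}
The \emph{distance} of the frame is
\[\Delta(x,x')=\bigl\|U(x)-U(x')+(\zeta(x)-\zeta(x'))\zeta\bigr\|_{L^1(\nu)}.\]

Both of our constructions of frames obtain $\zeta$ in the same way. Suppose that $Y_1\subseteq Y$, $\tau\in\LL$ and $\delta>0$ satisfy
\begin{equation}\label{eq:tau}
\nu(Y_1)=\eta,\quad\delta\le\eta^2/16,\quad|\tau|\le4\delta\text{ on }X,\quad0\le\tau-\delta\one_{Y_1}\le\eta^2\delta\text{ on }Y.
\end{equation}
Then $\eta\delta\le\int\tau\dif\nu\le(1+\eta)\eta\delta$. Hence $\zeta=\tau/(\int\tau\dif\nu)^{1/2}$ satisfies $\zeta^2\le\eta$ and
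\begin{equation}\label{eq:zeta}
\bigl\|(\zeta(x)-\zeta(x'))\zeta-(\tau(x)-\tau(x'))\eta^{-1}\one_{Y_1}\bigr\|_{L^1(\nu)}\le2\eta|\tau(x)-\tau(x')|.
\end{equation}

\subsection{Uncountable spaces}

We pass between isometric embeddings by cut-off functions that are linear in the logarithm of the distance. This is a variant of the gluing along logarithmic spirals of Ostrovska and Ostrovskii~\cite{OO}.

\begin{lemma}\label{lem:uncount}
Every uncountable closed set $X$ of $[0,1]$-valued functions in $L^1([0,1])$ has an $\eta$-frame with $|\Delta-\dist|\le O(\eta)\dist$.
\end{lemma}

\begin{proof}
Replacing each function by the indicator of the region under its graph, we regard $X$ as a set of $\{0,1\}$-valued functions in $L^1(\Omega)$, where $\Omega=[0,1]^2$. We view $L^1(\Omega)$ as the first summand of $L^1(\Omega)\oplus L^1([0,1])$ with the sum norm.

\emph{Straightening one pair.} Let $x,x'\in X$ differ on a set $D$ of measure $\delta>0$, and let $\pi:[0,1]\to D$ carry the Lebesgue measure to the normalized measure on $D$. For $f\in L^1(\Omega)$, put
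\[Lf=\bigl(-f\one_D,\ \delta\cdot((x'-x)f)\circ\pi\bigr).\]
Then $\|L\|\le2$, $L(x'-x)=(x-x',\delta)$, and $\|f+sLf\|=\|f\|$ for all $s\in[0,1]$.

Let $M=2e^{1/\eta}$. Let $\alpha(r)$ be one on $[\delta/2,2\delta]$, zero outside $(\delta/M,M\delta)$, and interpolate linearly in $\log r$ on the two remaining intervals. Let $\beta(r)=1-\alpha(r)$ for $r\le\delta$ and $\beta(r)=0$ for $r\ge\delta$. If $0\le r'\le r$, then $r'|\alpha(r)-\alpha(r')|\le\eta(r-r')$, and the same holds for $\beta$. Define
\[P(u)=\alpha(\|u-x\|)L(u-x)-\beta(\|u-x'\|)L(u-x').\]
The map $P$ is zero within distance $\delta/M$ of $x$ and beyond distance $M\delta$ from $x$. It equals $L(x'-x)$ within distance $\delta/M$ of $x'$, and $\|P(u)\|\le3M\delta$ for all $u$.

Given $u$ and $v$, let
\[s=\alpha(\max\{\|u-x\|,\|v-x\|\})-\beta(\max\{\|u-x'\|,\|v-x'\|\}).\]
If the second term is non-zero, then the first is one, so $s\in[0,1]$. In $P(u)-P(v)$, replace the arguments of $\alpha$ and $\beta$ by the two maxima. Each of the two replacements changes the value by at most $2\eta\|u-v\|$, and the result is $sL(u-v)$. Hence
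\begin{equation}\label{eq:one}
\bigl|\,\|u+P(u)-v-P(v)\|-\|u-v\|\,\bigr|\le4\eta\|u-v\|.
\end{equation}

\emph{Straightening a Cantor set.} The space $X$ contains a non-empty perfect set. In this set, choose points $x_\sigma$ indexed by finite binary words such that $x_{\sigma0}=x_\sigma$ and the distances $\delta_\sigma=\|x_{\sigma1}-x_\sigma\|>0$ satisfy
\[\delta_\emptyset\le\eta^2/16,\qquad\sum_{\sigma\ne\emptyset}\delta_\sigma\le\eta^2\delta_\emptyset,\qquad\delta_{\sigma0},\delta_{\sigma1}\le\eta\delta_\sigma/M^2.\]
Let $D_\sigma$ and $P_\sigma$ be associated with the pair $x_\sigma,x_{\sigma1}$, and let $B_\sigma$ be the closed ball of radius $M\delta_\sigma/\eta$ around $x_\sigma$. The balls $B_{\sigma0}$ and $B_{\sigma1}$ are disjoint subsets of $B_\sigma$, and $P_\sigma$ is constant on each of them. Put
\[\Phi(u)=u+\sum_\sigma P_\sigma(u)=(F(u),G(u)).\]

Let $u\ne v$. The words $\sigma$ with $u,v\in B_\sigma$ form a finite chain, and $P_\sigma(u)=P_\sigma(v)$ for all of them except possibly the longest, to which we apply~\eqref{eq:one}. If $\sigma$ is not in this chain and $P_\sigma(u)\ne0$, then $\|u-x_\sigma\|\le M\delta_\sigma$ and $v\notin B_\sigma$. So $\|u-v\|\ge M\delta_\sigma/(2\eta)$, that is, $3M\delta_\sigma\le6\eta\|u-v\|$. These words also form a chain, along which $\delta_\sigma$ at least halves at each step. So their total contribution is at most $12\eta\|u-v\|$, and the same holds for $v$. Thus $\Phi$ changes distances by a factor between $1-28\eta$ and $1+28\eta$.

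Let $Y\subseteq X$ be the Cantor set of the points lying in infinitely many balls $B_\sigma$, and let $Y_\sigma=Y\cap B_\sigma$. If $y\in Y$, then $y=x_\emptyset+\sum(x_{\sigma1}-x_\sigma)$, where the sum is over $\sigma$ with $y\in B_{\sigma1}$. For these $\sigma$ we have $P_\sigma(y)=(x_\sigma-x_{\sigma1},\delta_\sigma)$, and $P_\sigma(y)=0$ for all others. So $F(y)=x_\emptyset$, and $G(y)$ is the constant function $\sum\delta_\sigma$, summed over the same words. Put $\tau(u)=\int G(u)$. This function is injective on $Y$ because $\Phi$ is. We also have $|G(u)|\le2\sum_\sigma\delta_\sigma\le4\delta_\emptyset$ for all $u\in X$. If $u\in X\setminus Y$, then only finitely many $P_\sigma(u)$ are non-zero, so $G(u)$ takes finitely many values.

\emph{The frame.} For $u\in X$, we have $-\Gamma\le F(u)\le1+\Gamma$, where $\Gamma=2\sum\one_{D_\sigma}$. Let $\Omega'\subseteq\Omega\times\RR$ be the region between the graphs of $-\Gamma$ and $1+\Gamma$; its measure is $1+O(\eta)$. Let $S(u)\subseteq\Omega'$ be the region between the graphs of $x_\emptyset$ and $F(u)$. Then $S(u)\triangle S(v)$ has measure $\|F(u)-F(v)\|$, and $S(y)$ is null for $y\in Y$.

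Fix a countable dense subset $Q'$ of $X\setminus Y$. Take a sequence of Borel sets that separates the points of $\Omega'$ and includes $S(q)$ for all $q\in Q'$. Their indicators define a Borel injection of $\Omega'$ into $\{0,1\}^\NN$, which we identify with the Cantor set $Y_{01}$. In the same way, embed $[0,1]$ into $Y_1$ using a sequence that includes the level sets of $G(q)$ for all $q\in Q'$. Let $\nu$ be the sum of the images of the two Lebesgue measures, scaled so that $\nu(Y_{01})=1-\eta$ and $\nu(Y_1)=\eta$. Transferring functions along the two injections, define
\[U(u)=(1-6\eta)\one_{S(u)}\ \text{ on }Y_{01},\qquad U(u)=(G(u)-\tau(u))/\eta\ \text{ on }Y_1.\]
Then $U$ is zero on $Y$, and $U(q)$ is locally constant for $q\in Q'$.

Condition~\eqref{eq:tau} holds with $\delta=\delta_\emptyset$, and this defines $\zeta$. Choose disjoint closed balls $A_n$ centered in $Y_{00}$ such that $A^*\cap C=\emptyset$, and obtain $Q$ by adding countably many points of $Y\setminus C$ to $Q'$. Properties (F1)--(F3) hold. By~\eqref{eq:zeta}, $\Delta(u,v)$ differs from $\|F(u)-F(v)\|+\|G(u)-G(v)\|=\|\Phi(u)-\Phi(v)\|$ by $O(\eta)\|u-v\|$.
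\end{proof}

\subsection{Countable spaces}

\begin{lemma}\label{lem:count}
If $W$ is a graphon and $X=T(W)$ is countably infinite, then $X$ has an $\eta$-frame with $(1-O(\eta))\dist\le\Delta\le(3+O(\eta))\dist$.
\end{lemma}

\begin{proof}
We may regard $X$ as a compact subset of a box $\prod[0,w_i]\subseteq\ell^1$ with $\sum w_i=1$. Let $y$ be an accumulation point of $X$. Choose $y_0,y_1,\ldots\in X$ at distances $\delta_n>0$ from $y$ with $\delta_0\le\eta^2/16$ and $\delta_{n+1}\le\eta^2\delta_n$, and let $Y=\{y,y_0,y_1,\dots\}$. Let $\gamma:[0,\delta_0]\to\ell^1$ be the piecewise affine path with $\gamma(\delta_n)=y_n$ and $\gamma(0)=y$. It is $(1+\eta)$-Lipschitz. Put $\tau(x)=\min\{\|x-y\|,\delta_0\}$ and $F(x)=x-\gamma(\tau(x))$. Then $F$ vanishes on $Y$, the oscillations of its coordinates sum to at most $1+O(\eta)$, and
\begin{equation}\label{eq:three}
1-O(\eta)\le\frac{\|F(x)-F(x')\|+|\tau(x)-\tau(x')|}{\|x-x'\|}\le3+O(\eta).
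\end{equation}

We modify $F$ twice, keeping these three properties. First, list the points of $X\setminus Y$ as $x_1,x_2,\dots$. In step $k$, choose $\theta\in\LL$ that is one at $x_k$ and zero on $Y\cup\{x_1,\dots,x_{k-1}\}$. Subtract $\theta(x)v$ from $F(x)$, where $v$ is a tail of the current sequence $F(x_k)$ with $\|\theta\|_\LL\|v\|\le\eta2^{-k}$. In the end, every $F(x)$ is finitely supported. Second, split each coordinate into its positive and negative parts, which preserves distances, and discard the coordinates that are identically zero. We obtain non-negative coordinates $F_1,F_2,\dots$ whose suprema $m_i>0$ have sum $m\le1+O(\eta)$.

Let $\nu$ give mass $\eta$ to $y_0$, mass $(1-\eta)m_i/\max\{1,m\}$ to $y_{2i}$, and the remaining mass to $y$. Let $U(x)$ be $(1-6\eta)F_i(x)/m_i$ at $y_{2i}$ and zero elsewhere. Condition~\eqref{eq:tau} holds with $Y_1=\{y_0\}$ and $\delta=\delta_0$, and this defines $\zeta$. Let $A_n$ be the closed ball of radius $\delta_{2n-1}/2$ around $y_{2n-1}$, and let $Q=X\setminus C$. Property (F3) holds because each $U(x)$ is supported on finitely many points $y_{2i}$. The bounds on $\Delta$ follow from~\eqref{eq:zeta} and~\eqref{eq:three}.
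\end{proof}

\subsection{The space of typical vertices}

\begin{proposition}\label{prop:real}
Suppose that $X$ has an $\eta$-frame with $\frac12\dist\le\Delta\le4\dist$. For every $\varepsilon>0$, there are a finitely forcible graphon $W$ and a bijection $x\mapsto W_x$ from $X$ to $T(W)$ such that $\bigl|\|W_x-W_{x'}\|_1-\Delta(x,x')\bigr|\le\varepsilon\dist(x,x')$.
\end{proposition}

\begin{proof}
We extend $U$ to a kernel, choose a measure with full support, and make two small corrections so that Theorem~\ref{thm:forcible} applies. Note that $U:X\to L^1(\nu)$ is Lipschitz.

\emph{The kernel.} Let $B\subseteq Y$ be the closure of $\{a_1,a_2,\dots\}$. Put $u_q=0$ for $q\in Q\cap B$, and list the points of $Q\setminus B$ as $q_1,q_2,\dots$. Inductively, choose Lipschitz functions $u_{q_i}:X\to[-\eta,1-6\eta]$ such that
\begin{itemize}
\item $u_{q_i}=U(q_i)$ on $C$, and $u_{q_i}(q_j)=u_{q_j}(q_i)$ for $j<i$,
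\item $u_{q_i}=0$ on $B$, and if $q_i\in A^*$, then $u_{q_i}=0$ on $A^*$.
\end{itemize}
These prescriptions are consistent. By (F3), $U(q_i)$ is Lipschitz on $C$ and its support has positive distance from $A^*$. Only finitely many further values are prescribed. So the prescribed function is Lipschitz, and it can be extended to $X$ and truncated.

For $x\in X$, let $U_x$ be the function on $C\cup Q$ that equals $U(x)$ on $C$ and $u_q(x)$ at $q\in Q$. Then $U(x,y)=U_x(y)$ is symmetric on $(C\cup Q)^2$, and it is zero when both arguments are in $C$ or both are in $A^*$.

\emph{The measure.} Choose $\varphi_n\in\LL$ with values in $[0,1]$ that is one at $a_n$ and zero outside $A_n$. We use small positive parameters $\alpha$, $\gamma$ and $\beta$, chosen in this order. Implicit constants may depend on $\alpha$, but not on $\gamma$ or $\beta$. Let $c_i=2^{n+1}\alpha^{-1}\|\varphi_n^{22}\|_\LL^2$ if $q_i\in A_n$, and let $c_i=0$ if $q_i$ lies in none of the balls. Fix $w_i>0$ with $\sum w_i(1+c_i)(1+\|u_{q_i}\|_\LL)\le1$, and put
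\[\mu_0=(1-\alpha)\nu+\alpha\sum_n2^{-n}\delta_{a_n},\qquad\mu=\Bigl(1-\beta\sum_iw_i\Bigr)\mu_0+\beta\sum_iw_i\delta_{q_i},\]
where $\delta_x$ is the unit mass at $x$. The support of $\mu$ is $X$. All kernels below are kernels on $(X,\mu)$. The map $x\mapsto U_x\in L^1(\mu)$ is Lipschitz, so $U$ maps bounded functions to $\LL$.

\emph{The first correction.} For $n\ge48$, let $b_n=\varphi_n^{22}/\|\varphi_n^{22}\|_2$ and
\[e_n=Ub_n=\beta\sum_{q_i\in A_n}w_ib_n(q_i)u_{q_i},\qquad U'=U-\sum_{n\ge48}(b_n\otimes e_n+e_n\otimes b_n).\]
Since $\|\varphi_n^{22}\|_2^2\ge\alpha2^{-n-1}$, the choice of the $w_i$ makes $U'-U$ a $2\beta$-perturbation. Each $e_n$ vanishes on $A^*$. Hence $U'$ vanishes on $A^*\times A^*$, and $U'b_n=0$ for $n\ge48$.

\emph{The second correction.} The degree function $d\in\LL$ of $3\eta+\zeta\otimes\zeta+U'$ differs uniformly by $O(\beta)$ from
\[d_0(x)=3\eta+\zeta(x)\int\zeta\dif\mu_0+(1-\alpha)\int U(x)\dif\nu.\]
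By (F1), $d_0$ is injective on the compact set $Y$. So there are polynomials $p_1,\dots,p_{46}$ with $|p_j(d_0)-\varphi_j|<\gamma$ on $Y$. Put $v_j=p_j(d)$. These functions are bounded on $X$ independently of $\beta$. If $\beta$ is small enough, then $|v_j-\varphi_j|<\gamma$ on $Y$, and in particular $|v_j|<\gamma$ on $C$. As $u_{a_n}=0$, we get
\begin{equation}\label{eq:small}
\|U'v_j\|_\LL\le O(\gamma)+3\beta\sup|v_j|=O(\gamma).
\end{equation}

Let $\theta_j=\varphi_j-(\int\varphi_j/\int\varphi_{47})\varphi_{47}$ for $j\le46$, so that $\int\theta_j=0$ and $\|\theta_j\|_\LL=O(1)$. Both matrices $(\ip{v_i,v_j})$ and $(\ip{\theta_i,v_j})$ differ by $O(\gamma)$ from the diagonal matrix with entries $\alpha2^{-j}$. So the span $E$ of the $v_j$ has dimension $46$. Let $E_0$ be the subspace of $E$ orthogonal to $1$, $\zeta$ and $U'1$; its dimension is at least $43$. Project $L^2(\mu)$ onto $E$ along the orthogonal complement of the $\theta_j$, and then orthogonally onto $E_0$. This gives a projection $\Pi$ onto $E_0$ of the form
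\[\Pi f=\sum_{i,j}c_{ij}\ip{\theta_j,f}v_i,\qquad c_{ij}=O(1).\]
Let $U''=(I-\Pi^*)U'(I-\Pi)$. By~\eqref{eq:small}, $U''-U'$ is an $O(\gamma)$-perturbation of finite rank. Each of its terms has a factor $\theta_j$, so $U''$ vanishes on $A\times A$, where $A=\bigcup_{n\ge48}A_n$. We have $U''v=0$ for $v\in E_0$. We also have $U''1=U'1$, because $\Pi1=0$ and $\Pi^*U'1=0$.

Thus the kernel $3\eta+\zeta\otimes\zeta+U''$ has degree function $d$, and its null space contains $E_0$. It satisfies the assumptions of Theorem~\ref{thm:forcible} with $r=2$, $f_1=1$, $f_2=\zeta$ and the bumps $\varphi_n$, $n\ge48$. We obtain a finitely forcible kernel
\[W=3\eta+\zeta\otimes\zeta+U+K,\]
where $K$ is an $\varepsilon'$-perturbation with $\varepsilon'$ as small as we wish. By (F2), $W$ is a graphon if $\varepsilon'\le\eta$.

\emph{The metric.} The function $W_x=3\eta+\zeta(x)\zeta+U_x+K(x,\cdot)$ is defined for every $x\in X$, and it is the row of $W$ for almost every $x$. Integrating separately over $C$ and $Q$ and using~\eqref{eq:pert}, we see that $\|W_x-W_{x'}\|_1$ differs from $\Delta(x,x')$ by at most
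\[\bigl((\alpha+\beta)(4+\|\zeta\|_\LL^2)+\beta+\varepsilon'\bigr)\dist(x,x').\]
The coefficient can be made smaller than $\min\{\varepsilon,1/4\}$. Then $x\mapsto W_x$ is bi-Lipschitz. Since $X$ is complete and $\mu$ has full support, its image is the support of $\mu_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $T(W)$ is finite, then $W$ is a step graphon, which is finitely forcible~\cite{LSos}. Otherwise, apply Lemma~\ref{lem:uncount} or Lemma~\ref{lem:count} with a small $\eta$, and then Proposition~\ref{prop:real}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The space $X=T(W)$ is a compact subset of the finite dimensional range of $W$, and we may assume that it is infinite. By the spectral decomposition, we may regard $W$ as a graphon on $(X,\mu_W)$ that is the restriction of a bilinear form. Since $W$ is injective on its range, the similarity distance is at least a positive multiple of the $L^1$-distance $\dist$.

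Let $f$ be a linear functional with infinitely many values on $X$, and let
\[W_0=(1-2\eta)W+\eta+\eta'(1\otimes f+f\otimes1).\]
For small $\eta>0$, choose $\eta'\ge0$ so that $4\eta'\|f\|_\LL\le\eta$ and the degree function of $W_0$ has infinitely many values on $X$. Polynomials in this function form an infinite dimensional subspace of $L^2$, while $W_0$ is a finite sum of products of Lipschitz functions. So Theorem~\ref{thm:forcible} applies to $W_0$ with any sequence of bumps. As $\eta/2\le W_0\le1-\eta/2$, we get a finitely forcible graphon $W'=W+K$ on $(X,\mu_W)$, where $K$ is an $O(\eta)$-perturbation. By~\eqref{eq:pert}, both distances between the rows of $x$ and $x'$ change by $O(\eta)\dist(x,x')$. As above, $x\mapsto W'_x$ is a bijection onto $T(W')$.
\end{proof}

\section{Constraints}\label{sec:constr}

The main step towards Theorem~\ref{thm:forcible} is to force a labelled kernel. In this section, we state this step and list the constraints; they are analyzed in Section~\ref{sec:proof}.

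An integer sequence is \emph{slow} if its consecutive terms differ by at most one. Fix slow sequences $\kappa_1,\dots,\kappa_4$ with $\kappa_j(1)=-1$ such that $\kappa(n)=(\kappa_1(n),\dots,\kappa_4(n))$ equals every quadruple of positive integers infinitely often. Note that $\kappa_j(n)\le n-2$. Put $\kappa_0(n)=n-1$ and
\[D(n,n')=\prod_{j=0}^4\bigl(n'-\kappa_j(n)\bigr)\bigl(n-\kappa_j(n')\bigr).\]
Let $D^+=1/D$ where $D\ne0$ and $D^+=0$ elsewhere. Let $D_j$ be the product $D$ without the factor $n'-\kappa_j(n)$. We call a quadruple of distinct positive integers an \emph{address}. We have $D_0(n,n-1)\ne0$ for all $n\ge2$, and if $\kappa(n)$ is an address, then $D_j(n,\kappa_j(n))\ne0$ for $j=1,\dots,4$.

\begin{proposition}\label{prop:labels}
Let $W$ be a kernel with degree function $d$ on a complete separable metric space with a Borel probability measure. Let $\varphi_1,\varphi_2,\dots$ be bumps with $\varphi=\sum\varphi_n\in\LL$. Let $f_1,\dots,f_r\in\LL$, and let $R$ be a linear combination of the functions $f_i\otimes f_j$. Suppose that
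\begin{equation}\label{eq:ladder}
W=R+\sum_{n,n'}D^+(n,n')\,\varphi_n\otimes\varphi_{n'}\quad\text{almost everywhere on }\{\varphi>0\}^2,
\end{equation}
and that, for some $k$, the functions $1,d,\dots,d^k$ and $W^2\varphi_n^{22}$, $n\in\NN$, span a dense subspace of $L^2$. Then the list $f_1,\dots,f_r$ can be extended by $40$ functions from $\LL$ so that $W$ with these labels is forced by finitely many constraints.
\end{proposition}

Here $W^2$ is the square of the operator. The new labels are $\varphi$, a function $\rho=\sum\rho_n\varphi_n$ with $\rho_n>0$, and the functions $g_\sigma=\sum\rho_n\sigma(n)\varphi_n$ for $38$ real sequences $\sigma$, which we call \emph{registers}. The registers are
\begin{itemize}
\item $N(n)=n$ and $\overline N(n)=\sqrt{n-1}$,
\item ten slow sequences $\kappa_1,\dots,\kappa_4,\iota,p,q,b,c_1,c_2$, the last three with values in $\{0,1\}$,
\item for each of these ten sequences $\sigma$, the two sequences
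\[\sigma^*(n)=\sum_{i\ge0}4^{-i-1}\bigl(\sigma(n+i+1)-\sigma(n+i)\bigr),\qquad\overline\sigma(n)=\sqrt{1/9-\sigma^*(n)^2},\]
\item six sequences $h,e_1,\dots,e_4,z$, with $z\ge0$.
\end{itemize}
The numbers $\rho_n$ and the unspecified registers are chosen in Subsection~\ref{sec:choice}.

Consider any labelled kernel with labels of these names. Put $\omega=\varphi^2\rho^{20}$ and $Z=\{\omega>0\}$, and write $\sigma[x]=g_\sigma(x)/\rho(x)$ for $x\in Z$. Put $\kappa_0[x]=N[x]-1$. For $x,y\in Z$, define $D[x,y]$ and $D_j[x,y]$ by substituting $N[x],N[y],\kappa_j[x],\kappa_j[y]$ for $n,n',\kappa_j(n),\kappa_j(n')$, and let
\[I(x,y)=1-D[x,y]\,\frac{W(x,y)-R(x,y)}{\varphi(x)\varphi(y)},\qquad P_j(x,y)=I(x,y)D_j[x,y]\,\omega(y).\]
The product $DD_j$ has degree $19$ in the registers at $y$. So $P_j(x,y)$ is a polynomial in the labels at $y$ that is divisible by $\varphi(y)\rho(y)$. This defines it for all $y$, with value zero for $y\notin Z$, and $y$ may be used as a variable of integration.

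The equations below are imposed for roots $x,y\in Z$. They become constraints after multiplication by a high power of $\varphi\rho$ at each root. Only simple graphs occur in them.

\begin{description}
\item[\normalfont\em The inverse constraint] is $D[x,y]\,I(x,y)=0$.

\item[\normalfont\em The level constraints] are $N[x]=1+\overline N[x]^2$ and
\[\Bigl(h[x]\int P_0(x,y)\dif y-1\Bigr)\sum_\sigma\bigl(\sigma[x]-\sigma(1)\bigr)^2=0,\]
where the sum is over all registers.

\item[\normalfont\em The code constraints] are imposed for each of the ten slow registers $\sigma$. With $s=\sigma[x]-\sigma[y]$, they are $\sigma^*[x]^2+\overline\sigma[x]^2=1/9$,
\[P_0(x,y)(s^3-s)=0\qquad\text{and}\qquad P_0(x,y)\bigl(\sigma^*[x]-4\sigma^*[y]+s\bigr)=0.\]

\item[\normalfont\em The pointer constraints] are, for $j=1,\dots,4$,
\[(1-b[x])e_j[x]=0\qquad\text{and}\qquad b[x]P_j(x,y)\bigl(e_j[x]D_j[x,y]-1\bigr)=0.\]

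\item[\normalfont\em The test constraint] verifies one inequality at each vertex with $b[x]=1$. For a root $x$, let $\xi_j=e_j[x]P_j(x,\cdot)$ for $j=1,\dots,4$. Let $F_1(x),\dots,F_M(x)$ be all the expressions
\[\pm\int\psi_1\psi_2\psi_3\psi_4,\qquad\pm\ip{W\psi_1,\psi_2},\qquad\pm\ip{f,\psi_1},\qquad\pm\ip{\xi_j,\psi_1},\]
where each $\psi_i$ is one of $1,d,\dots,d^k,W^2\xi_1,\dots,W^2\xi_4$, and $f$ is one of $f_1,\dots,f_r,\varphi$. Let $\Lambda_i$ be a polynomial that is one at $i$ and zero on the rest of $\{1,\dots,M\}$. The constraint is
\[b[x]\Bigl(q[x]\sum_i\Lambda_i(\iota[x])F_i(x)-p[x]\Bigr)=z[x]^2.\]

\item[\normalfont\em The global constraints] require that $t(C_4,W)$, $\int\omega^2$, $\int_Z\omega(x)c_1[x]$, $\int_Z\omega(x)c_2[x]$, and $\int g$ and $\int g^2$ for every label $g$, have the same values as in the labelled kernel that is being forced.
\end{description}

\section{Proof of Theorem~\ref{thm:forcible}}\label{sec:proof}

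The first four subsections prove Proposition~\ref{prop:labels}, and the last two deduce Theorem~\ref{thm:forcible}.

\subsection{Choice of the registers}\label{sec:choice}

Put $\omega_n=\rho_n^{20}\varphi_n^{22}$. For an address $a$, let $F_i\{a\}$ be the number obtained from $F_i$ by substituting $\omega_{a_j}$ for $\xi_j$. Among the data that remain to be chosen, it depends only on $\rho_{a_1},\dots,\rho_{a_4}$.

We choose the data for $n=1,2,\dots$ in turn, and refer to $n$ as time. We set $h(1)=0$ and $h(n)=1/(D_0(n,n-1)\int\omega_{n-1})$ for $n\ge2$. The registers $b,c_1,c_2,e_j,z$ are zero unless stated otherwise. The registers $\sigma^*$ and $\overline\sigma$ depend on later choices, but they are bounded by one. So, once the other registers are known at time $n$, we can choose $\rho_n>0$ such that $\int\omega_n$ is rational and the $n$-th summands of $\rho$ and of all $g_\sigma$ have $\LL$-norm at most $2^{-n}$. All labels then belong to $\LL$.

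Suppose that $F_i\{a\}$ is already determined and that $F_i\{a\}\ge p_0/q_0$, where $p_0$ and $q_0>0$ are integers. To \emph{test} this inequality, move $\iota,p,q$ by unit steps to $i,p_0,q_0$, and keep them there until a later time $n$ with $\kappa(n)=a$. At this time, set
\[b(n)=1,\qquad e_j(n)=1/D_j(n,a_j),\qquad z(n)=\sqrt{q_0F_i\{a\}-p_0}.\]

Enumerate the countably many inequalities of this form, true or not, and proceed in rounds. Round $l$ starts at a time $n_l$. We set $c_1(n_l)=1$ if $l$ is odd and $c_2(n_l)=1$ if $l$ is even. We then test that $\int\omega_{n_l}$ is at most its actual rational value, using the expression $-\ip{\xi_1,1}$. Next, we wait until the left side of the $l$-th inequality is determined, and we test this inequality if it is true. After that, round $l+1$ starts.

By~\eqref{eq:ladder}, $I$ is the indicator of $D=0$ on $Z\times Z$. So if $\varphi_n(x)>0$, then $P_j(x,\cdot)=D_j(n,\kappa_j(n))\,\omega_{\kappa_j(n)}$, which is understood to be zero if $\kappa_j(n)\le0$. It follows that the resulting labelled kernel satisfies all the constraints.

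\subsection{Forcing the levels}

Consider any solution $W'$ of the constraints. We mark its labels by primes, and $Z$, $\sigma[x]$, $I$ and $P_j$ now refer to this solution. Null sets are ignored. If $D[x,y]=0$, then $I(x,y)=1$ by definition, and otherwise $I(x,y)=0$ by the inverse constraint. Therefore, for $x,y\in Z$,
\begin{equation}\label{eq:P}
P_j(x,y)=\begin{cases}D_j[x,y]\,\omega'(y)&\text{if }N[y]=\kappa_j[x],\\0&\text{otherwise.}\end{cases}
\end{equation}

We claim that, for $x\in Z$, the number $n=N[x]$ is a positive integer, and that $\sigma[x]=\sigma(n)$ and $\sigma^*[x]=\sigma^*(n)$ for each slow register $\sigma$. We have $N\ge1$ on $Z$, and we use induction on $\lfloor N[x]\rfloor$. If $N[x]<2$, then $P_0(x,\cdot)=0$ by~\eqref{eq:P}, so all registers have their initial values at $x$ by the level constraints.

If $N[x]\ge2$, then the level constraints give $\int P_0(x,y)\dif y\ne0$. So there is a non-null set of $y\in Z$ with $P_0(x,y)\ne0$, and these satisfy $N[y]=n-1$. By induction, $n$ is an integer and the claim holds for $y$. The code constraints say that $s=\sigma[x]-\sigma(n-1)$ is an integer and that $\sigma^*[x]=4\sigma^*(n-1)-s$ lies in $[-1/3,1/3]$. The only such integer is $s=\sigma(n)-\sigma(n-1)$, and the claim follows.

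Let $Z_n=\{x\in Z:N[x]=n\}$ be the \emph{$n$-th level}, and let $\omega'_n=\omega'\one_{Z_n}$. We have also shown that the indices of the non-null levels form an initial segment of $\NN$. Define $F'_i\{a\}$ in the same way as $F_i\{a\}$, using the solution and the functions $\omega'_{a_j}$.

Suppose that $F_i\{a\}\ge p_0/q_0$ is tested at time $n$ and that $Z_n$ is non-null. Then the levels $Z_{a_j}$ are non-null. By~\eqref{eq:P} and the pointer constraints, we have $e_j[x]=e_j(n)$ and $\xi_j=\omega'_{a_j}$ for $x\in Z_n$. So the test constraint gives
\begin{equation}\label{eq:test}
F'_i\{a\}\ge p_0/q_0.
\end{equation}

\subsection{Forcing infinitely many levels}

The alternation between $c_1$ and $c_2$ is modelled on Khintchine's construction of singular vectors~\cite{Kh}. Suppose that the non-null levels are $Z_1,\dots,Z_n$ for some $n\ge0$. Choose $j\in\{1,2\}$ such that $c_j$ is zero at the last of the times $n_l\le n$; if there is no such time, take either $j$.

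If $n_l\le n$ and $c_j(n_l)=1$, then $n_{l+1}\le n$. So the first test of round $l$ takes place at a non-null level, and~\eqref{eq:test} gives $\int\omega'_{n_l}\le\int\omega_{n_l}$. Hence
\[\int_Z\omega'(x)c_j[x]\le\sum_{i\le n}c_j(i)\int\omega_i<\sum_{i=1}^\infty c_j(i)\int\omega_i.\]
This contradicts the global constraints. So all levels are non-null.

\subsection{Forcing the kernel and the labels}

Every true inequality is tested at some time, and the list of the $F_i$ is closed under negation. So~\eqref{eq:test} yields $F'_i\{a\}=F_i\{a\}$ for all $i$ and $a$. Thus Lemma~\ref{lem:moments} applies to the functions $1,d,\dots,d^k$ and $W^2\omega_n$, $n\in\NN$, and their counterparts in the solution. We obtain a measure preserving map $\pi$ with $W'=W^\pi$.

The last part of Lemma~\ref{lem:moments} and the global constraints give $f'_i=f_i\circ\pi$ and $\varphi'=\varphi\circ\pi$. The same part gives $\|\omega'_n\|_2\ge\|\omega_n\|_2$ for every $n$. Since
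\[\sum_n\|\omega'_n\|_2^2=\int\omega'^2=\int\omega^2=\sum_n\|\omega_n\|_2^2,\]
we have $\omega'_n=\omega_n\circ\pi$ for every $n$. Hence $Z_n=\pi^{-1}(\{\varphi_n>0\})$, and $|\rho'|=\rho\circ\pi$ on $Z$. As $\rho\circ\pi$ vanishes outside $Z$, the equality $\int\rho'^2=\int\rho^2$ shows that $\rho'$ vanishes there too. The equality $\int\rho'=\int\rho$ then gives $\rho'=\rho\circ\pi$.

The constraints now determine $\sigma[x]=\sigma(n)$ on $Z_n$ for every register, except that $\overline N$, $\overline\sigma$ and $z$ are determined only up to sign. These registers are non-negative in the original. So the argument used for $\rho$ gives $g'_\sigma=g_\sigma\circ\pi$ for all registers. This proves Proposition~\ref{prop:labels}.

\subsection{The first perturbation}

Let $W$ satisfy the assumptions of Theorem~\ref{thm:forcible}, and let $m=r+40$. By (c), there are orthonormal functions $u_1,\dots,u_m$ that are polynomials in $d$, are orthogonal to $1$, and satisfy $Wu_j=0$. Let $V\subseteq\LL$ be the span of $1,u_1,\dots,u_m$. We perturb $W$ so that Proposition~\ref{prop:labels} applies, without changing the action of $W$ on $V$.

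Set aside finitely many bumps whose orthogonal projections to $V$ span the projections of all bumps. Split the remaining bumps into two infinite sequences, which we rename $\varphi_n$ and $\chi_n$, and redefine $A=\bigcup\{\varphi_n>0\}$. Subtracting from $\varphi_n$ a combination of the bumps set aside, we obtain $\widetilde\varphi_n\in\LL\cap V^\perp$ that agrees with $\varphi_n$ on $A$. Let $v_1,v_2,\ldots\in\LL\cap V^\perp$ be a sequence that is dense in $V^\perp$ and repeats each of its terms infinitely often.

Starting with $W_0=W$, we construct kernels $W_l$ that differ from $W$ by kernels of finite rank. In step $l$, choose a small $s_l>0$ and put
\[\widetilde W=W_{l-1}+\sum_{\max\{n,n'\}=l}s_ns_{n'}D^+(n,n')\,\widetilde\varphi_n\otimes\widetilde\varphi_{n'}.\]
By (b), there are unit vectors $a$ in the span of the $\varphi_n^{22}$ and $a'$ in the span of the $\chi_n^{22}$ that lie in the null space of $\widetilde W$ and are orthogonal to $V$ and $v_l$. Note that $\ip{a,a'}=0$. Let $v=v_l+a/l$, choose a small $\eta_l>0$, and put
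\[W_l=\widetilde W+\eta_l(a'\otimes v+v\otimes a').\]
Then $W_la=\eta_la'/l$ and $W_la'=\eta_lv$, so $l\eta_l^{-2}W_l^2a=v$. We make all later changes so small that the limit $W_*$ of the kernels satisfies $\|l\eta_l^{-2}W_*^2a-v_l\|_2\le2/l$. We also arrange that $W_*-W$ is an $\varepsilon/2$-perturbation and that $\sum s_n\|\varphi_n\|_\LL<\infty$.

All factors of $W_*-W$ are orthogonal to $V$, so $W_*1=d$ and $W_*u_j=0$. The closed span of the functions $W_*^2\varphi_n^{22}$ contains $V^\perp$, and $V$ consists of polynomials in $d$ of bounded degree. The vectors $a'$ vanish on $A$, so $W_*$ satisfies~\eqref{eq:ladder} with the bumps $s_n\varphi_n$. By Proposition~\ref{prop:labels}, there are $g_1,\dots,g_m\in\LL$ such that $(W_*;g_1,\dots,g_m)$ is forced by a finite set $\mathcal C$ of constraints.

\subsection{Removing the labels}

Write $u_j=q_j(d)$ and $g_j=p_j(d)+\widetilde g_j$, where $p_j$ and $q_j$ are polynomials and $\widetilde g_j\in\LL\cap V^\perp$. For small $\eta>0$, the kernel
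\[\widehat W=W_*+\eta\sum_{j=1}^m(u_j\otimes\widetilde g_j+\widetilde g_j\otimes u_j)\]
differs from $W$ by an $\varepsilon$-perturbation. It satisfies $\widehat W1=d$ and $\widehat Wu_j=\eta\widetilde g_j$. We show that it is finitely forcible.

For an arbitrary kernel $W'$ with degree function $d'$, define
\[u'_j=q_j(d'),\qquad\widetilde g'_j=\eta^{-1}W'u'_j,\qquad g'_j=p_j(d')+\widetilde g'_j,\]
\[W'_*=W'-\eta\sum_{j=1}^m(u'_j\otimes\widetilde g'_j+\widetilde g'_j\otimes u'_j).\]
Require that $(W'_*;g'_1,\dots,g'_m)$ satisfies $\mathcal C$ and that $W'_*1=d'$. Substituting the definitions creates no multiple edges, so these are finitely many constraints on $W'$ without labels. The kernel $\widehat W$ satisfies them.

If $W'$ satisfies them, then $W'_*=W_*^\pi$ and $g'_j=g_j\circ\pi$ for a measure preserving map $\pi$. So $d'=W'_*1=d\circ\pi$, which gives $u'_j=u_j\circ\pi$ and $\widetilde g'_j=\widetilde g_j\circ\pi$. Hence $W'=\widehat W^\pi$. Lemma~\ref{lem:LS} completes the proof of Theorem~\ref{thm:forcible}.

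\section{Proof of Theorem~\ref{thm:sharp}}

We perturb the weights of the vertices while keeping finitely many densities fixed; compare the proofs of non-forcibility in~\cite[Section 7]{LS} and~\cite{GGKK}. Fix positive weights $w_1,w_2,\dots$ summing to one, and give $[0,1]^\NN$ the distance $\sum w_i|x_i-y_i|$. A \emph{polynomial} on $[0,1]^\NN$ is a finite sum of functions
\[\sum_{i_1,\dots,i_k}c(i_1,\dots,i_k)\,w_{i_1}\cdots w_{i_k}\,x_{i_1}\cdots x_{i_k}\]
with bounded $c$. Polynomials are Lipschitz, and they form an algebra containing the coordinates. A partial derivative of a non-constant polynomial is a polynomial of smaller degree.

\begin{lemma}\label{lem:nonff}
Let $W$ be a graphon on $(\NN,w)$ with distinct rows such that $T(W)$ has no isolated points. Suppose that there is $z\in[0,1]^5$ such that every polynomial vanishing on $T(W)$ vanishes on $\{z\}\times\{0,1\}^{\{6,7,\dots\}}$. Then $W$ is not finitely forcible.
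\end{lemma}

\begin{proof}
For a simple graph $H$ with roots $1,\dots,r$, let $t_H(i_1,\dots,i_r)$ be its rooted density, restricted to tuples of distinct integers larger than five. We claim that these functions are linearly independent, where $H$ ranges over the isomorphism classes of graphs with $r$ roots and with a root in every component.

Otherwise, choose a relation $\sum\alpha_Ht_H=0$ with all $\alpha_H\ne0$ in which the largest order of a graph is as small as possible over all $r$. Clearly $r\ge1$. Let $S_H$ be the set of roots adjacent to the root $r$ in $H$, and let $k_H$ be the number of its other neighbors. Let $k=\max k_H$, and let $S$ be a largest set $S_H$ with $k_H=k$.

For fixed $i_1,\dots,i_{r-1}$, the sum $\sum\alpha_Ht_H$ is a polynomial $P$ evaluated at the row $i_r$. It vanishes on all but finitely many rows, hence on $T(W)$, and hence on $\{z\}\times\{0,1\}^{\{6,7,\dots\}}$. Take further distinct indices $j_1,\dots,j_k>5$. Consider the iterated difference of $P$ at $(z,0,0,\dots)$ in the coordinates $j_1,\dots,j_k$ and $i_s$, $s\in S$. It is zero, and only monomials containing all these variables contribute to it. By the choice of $k$ and $S$, they come from graphs with $k_H=k$ and $S_H=S$. Dividing by $w_{j_1}\cdots w_{j_k}$, we get
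\[\sum_{H:\,k_H=k,\ S_H=S}\alpha_H\sum_{H'}t_{H'}(i_1,\dots,i_{r-1},j_1,\dots,j_k)=0.\]
Here $H'$ arises from $H$ by deleting the root $r$ and turning its $k$ non-root neighbors into roots, in each of the $k!$ orders. Each component of $H'$ has a root, and $H'$ determines $H$. So this is a non-trivial relation with smaller graphs, which proves the claim.

If $W$ is finitely forcible, then it is forced by non-isomorphic connected graphs $H_1=K_1,H_2,\dots,H_m$. Regard their densities as functions of the weights; the first is $\sum w_i$. The derivative of $t(H_j,W)$ with respect to $w_i$ is the sum of the densities at $i$ of $H_j$ rooted at each of its vertices. By the claim, the derivative of the $m$ densities with respect to some $m+1$ weights has rank $m$. The implicit function theorem gives infinitely many positive choices of these weights with the same $m$ densities. Only finitely many of them preserve the multiset of the masses of the atoms of $\mu_W$. The others give graphons that are not weakly isomorphic to $W$.
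\end{proof}

\subsection{Isometries}

Let $w_i=2^{-i}$ and $X=\{x\in\{0,1\}^\NN:x_1+\dots+x_5\le2\}$. The diameter of $X$ is less than one. Start with a $5\times5$ zero matrix and extend it symmetrically one row at a time, so that all rows lie in $X$ and each initial segment of an element of $X$ begins some row. This gives a graphon $W$ on $(\NN,w)$ with $T(W)=X$.

Let $W'$ be a graphon on $[0,1]$ and let $x\mapsto f_x$ be an isometry from $X$ onto $T(W')$. If $\dist(x,y)+\dist(y,x')=\dist(x,x')$, then $f_y$ lies between $f_x$ and $f_{x'}$ almost everywhere. Let $e_i$ be the unit vectors and $g_i=f_{e_i}-f_0$. For $i\ne j$, the point $0$ lies between $e_i$ and $e_j$, so $g_ig_j\le0$. Both $e_i$ and $e_j$ lie between $0$ and $e_i+e_j$, so $g_ig_j\ge0$. Hence the sets $S_i=\{g_i\ne0\}$ are disjoint. Since $|g_i|\le1$ and $\sum\|g_i\|_1=\sum w_i=1$, they partition $[0,1]$, the measure of $S_i$ is $w_i$, and $\{f_0,f_{e_i}\}=\{0,1\}$ at almost every point of $S_i$.

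If $x_i=1$, then $e_i$ lies between $0$ and $x$, so $f_x=1-f_0$ on $S_i$. If $x_i=0$, then $0$ lies between $e_i$ and $x$, so $f_x=f_0$ on $S_i$. If $f_0$ took both values on non-null subsets of $S_i$, then $W'$ would have two non-null sets of complementary columns. By symmetry, $T(W')$ would have diameter one, which is false. So $f_0$ is constant on each $S_i$.

Thus $W'$ is given by a matrix on $(\NN,w)$, and $T(W')$ is obtained from $X$ by complementing some coordinates. No two coordinates agree on $T(W')$, so the columns, and therefore the rows, are distinct. By Lemma~\ref{lem:nonff}, $W'$ is not finitely forcible. This proves (i).

\subsection{Measure preserving maps}

Let $w_i$ be proportional to $1/i!$. Let $W$ be a graphon on $(\NN,w)$ whose rows are distinct and dense in $[0,1]^\NN$; a random symmetric matrix with independent uniform entries has these properties almost surely. Suppose that $h:T(W)\to T(W')$ is a measure preserving bi-Lipschitz bijection. Then $W'$ is given by a matrix on $(\NN,w)$ with distinct rows, and $T(W')$ has no isolated points. By Lemma~\ref{lem:nonff}, it suffices to show that no non-zero polynomial vanishes on $T(W')$.

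Suppose that $P$ is such a polynomial of the smallest degree. It is not constant, so some partial derivative $\partial_iP$ is non-zero. By minimality, $\partial_iP(y)\ne0$ for some $y\in T(W')$. Let $x,x'\in T(W')$ be close to $y$, and let $x''$ be $x'$ with its $i$-th coordinate replaced by $x_i$. Then $|P(x'')|=|P(x'')-P(x')|$ is at least a constant multiple of $|x_i-x'_i|$. On the other hand, $|P(x'')|=|P(x'')-P(x)|$ is at most a constant multiple of $\dist(x,x'')$. So there is a constant $L$ such that, near $y$ in $T(W')$,
\begin{equation}\label{eq:graph}
\dist(x,x')\le L\sum_{j\ne i}w_j|x_j-x'_j|.
\end{equation}

For large $n$, take an $n$-dimensional box in $[0,1]^\NN$ containing $h^{-1}(y)$ in which the $j$-th coordinate ranges over an interval of length $w_n/w_j$ for $j\le n$. Its diameter $nw_n$ tends to zero, so~\eqref{eq:graph} holds on its image under $h$. By the Borsuk--Ulam theorem, there are two antipodal points on the boundary of the box whose images agree in the $n-1$ coordinates $j\le n$, $j\ne i$. The points are at distance at least $w_n$, and their images are at distance at most $L\sum_{j>n}w_j=o(w_n)$. This contradicts the assumption that $h$ is bi-Lipschitz, and (ii) follows.

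\section{Conclusion}

Theorem~\ref{thm:main} determines the spaces of typical vertices of finitely forcible graphons up to bi-Lipschitz equivalence, and its distortion is optimal for uncountable spaces by Theorem~\ref{thm:sharp}. We leave two questions open.

First, we do not know whether $c=1$ is possible for all countably infinite spaces. The proof of Lemma~\ref{lem:uncount} stretches the difference of two rows to a constant function, and this uses a measure without atoms.

Second, we control the metric of $\overline T(W)$ only for graphons of finite rank. The similarity distance is sensitive to the measure, which our general construction changes. It would be interesting to decide whether $\overline T(W)$ is always bi-Lipschitz equivalent to $\overline T(W')$ for a finitely forcible graphon $W'$.

\end{document}
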